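\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Units and $L$-values in polynomial families]{Units and Hecke's $L$-values in polynomial families of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{O_n\}$ be a polynomial family of orders in number fields of any degree, with unit rank $r$. We show that for almost all $n$, every unit or $S$-unit in $O_n$ of logarithmic height at most $(\log n)^{3/2-\epsilon}$ comes from the function field of the family. This leads to a dichotomy. On a certain union of residue classes the regulator has order $(\log n)^r$ and, in the totally real case, the partial Hecke $L$-values at $s=0,-1,-2,\ldots$ are quasi-polynomials in $n$. For almost all other $n$ the regulator exceeds $(\log n)^{r+1/2-\epsilon}$. Thus the polynomial behavior needed in Bir\'o's method follows from the smallness of the regulator alone. For Yokoi's family we also find that the class group almost always has exponent at least $(\log n)^{3/2-\epsilon}$.
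\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine which polynomial families of number fields have small regulators, and to describe the special values of their partial Hecke $L$-functions.

Let $\cO$ be a domain which is a free $\Z[T]$-module of rank $d\ge2$, and suppose that $\Q$ is algebraically closed in its fraction field $\cK$. The basic example is $\Z[T,Y]/(F)$, with $F$ absolutely irreducible and monic in $Y$. We call
$$O_n=\cO/(T-n)\cO,\qquad K_n=O_n\otimes\Q$$
a \emph{polynomial family}. By Hilbert's theorem $K_n$ is a field for almost all $n$. Its signature $(r_1,r_2)$ is constant for large $n$, and we put $r=r_1+r_2-1$.

Suppose $K_n$ is totally real, and let $E_n^+$ be the group of totally positive units of $O_n$. For a Dirichlet character $\chi$ and an invertible ideal $\fb\subset O_n$, the partial Hecke $L$-function is
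$$L(s,\chi,\fb)=\sum_{\alpha\in(\fb^{-1})^+/E_n^+}\chi(N(\alpha\fb))N(\alpha\fb)^{-s},$$
where $+$ denotes the totally positive elements. Invertible ideals $\fb_n\subset O_n$, given for large $n$ in a residue class, form a \emph{family of ideals} if $\fb_n^{-1}$ has a $\Z$-basis $\delta_1(n),\ldots,\delta_d(n)$ with fixed $\delta_j\in\cK$.

\begin{defn}
Put $A=\cO\otimes\Q$. An element of $K_n$ is {\bf parametric} if it equals $g(n)$ for some $g\in A^\times$. A function of $n$ is a {\bf quasi-polynomial} if, on each residue class to some modulus, it agrees with a polynomial for large $n$.
\end{defn}

Bir\'o \cite{Bi} proved Yokoi's conjecture by showing that $L(0,\chi,O_n)$ is a quasi-polynomial of degree at most one for $\Q(\sqrt{n^2+4})$. Jun and Lee \cite{JL1} proved such linearity for quadratic families whose continued fractions have fixed period and linear partial quotients. They later treated polynomial partial quotients and all nonpositive integers \cite{JL2,JL3}.

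The finiteness part of these class number problems is now effective, since Landau--Siegel zeros have been excluded \cite{OA,Ke}. What the analytic theory controls, however, is the product of the class number and the regulator. It does not say which families have small regulators, or whether all such families behave like Yokoi's. Our main theorem answers both questions. Put
$$\Theta(n)=\frac{(\log n)^{3/2}}{(\log\log n)^2}.$$

\begin{thm}[Dichotomy]\label{main}
For every polynomial family there is a finite, possibly empty, union $\cP$ of residue classes with the following properties.
\begin{enumerate}
\item For all large $n\in\cP$, $K_n$ is a field and $\Reg(O_n)\asymp(\log n)^r$.
\item For almost all $n\notin\cP$, we have $\Reg(O_n)\gg(\log n)^{r-1}\Theta(n)$.
\item If the family is totally real, then $L(-k,\chi,\fb_n)$ is a quasi-polynomial on $\cP$ for every integer $k\ge0$, every $\chi$ and every family of ideals $\fb_n$.
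\item Fix a prime $p$. For almost all $n\in\cP$ with $p\nmid\disc O_n$, every prime ideal $\fp\ne pO_n$ above $p$ has order $\gg\Theta(n)$ in the class group of $O_n$.
\end{enumerate}
The bounds in {\rm(1)} and {\rm(2)} also hold for any order containing $O_n$ with index at most $\log n$.
\end{thm}

The set $\cP$ is defined as follows. Let $\cU\subset A^\times$ be the subgroup of elements of norm $\pm1$. If $\cU$ has rank less than $r$, then $\cP$ is empty. Otherwise $\cP$ consists of the $n$ for which $g(n)$ is integral over $\Z$ for every $g\in\cU$. For example, $\cP=\Z$ for $F=Y^2-TY-1$, $\cP=3\Z$ for $F=Y^2-T^2+3$, and $\cP=\emptyset$ for $F=Y^3-T$.

Theorem \ref{main} rests on the following analogue of Hilbert's irreducibility theorem for units. We call the family \emph{split} if $\cK$ has $d$ embeddings into $\Q((1/T))$ over $\Q(T)$.

\begin{thm}[Specialization of units]\label{spec}
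Consider a polynomial family.
\begin{enumerate}
\item Let $S$ be a finite set of primes. There is $c>0$ such that the following holds for all but $O(Xe^{-c(\log\log X)^2})$ integers $n\in[X,2X]$. If $\alpha\in O_n$ satisfies $\bigl|\log|\alpha^{(i)}|\bigr|\le\Theta(n)$ for all its conjugates, and the prime-to-$S$ part of $|N(\alpha)|$ is at most $(\log n)^d$, then $\alpha$ is parametric.
\item If the family is split, there is $c>0$ such that the following holds for every large $n$. If $\alpha\in O_n$ satisfies $\bigl|\log|\alpha^{(i)}|\bigr|\le c(\log n)^{3/2}$ for all its conjugates, and $|N(\alpha)|\le n^c$, then $\alpha$ is parametric.
\end{enumerate}
\end{thm}

The closest classical result is that of Schinzel \cite{Sc}, who determined when the period of $\sqrt{f(n)}$ stays bounded. An unbounded period does not by itself force $\Reg/\log n\to\infty$. For $F=Y^2-T$, Reuss \cite{Re} showed that the fundamental unit exceeds $n^{3-\epsilon}$ for almost all $n$; see also \cite{FJ}. Larger units or long periods occur in the special families of Yamamoto \cite{Ya} and of Corvaja and Zannier \cite{CZ}. In Theorem \ref{main}(4), the usual norm argument (cf.\ \cite{BK}) gives only $\log n$.

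Part (1) of Theorem \ref{spec} is proved by interpolation on short progressions, in the spirit of Bombieri and Pila \cite{BP}. Part (2) is a form of Runge's method.

In Section 2 we show that parametric units give quasi-polynomial $L$-values. Section 3 contains the proofs of the two theorems. In Section 4 we return to Bir\'o's method, and in Section 5 we state what remains open.

\section*{Notations and conventions}

\begin{enumerate}
\item ``Almost all'' means outside a set of density zero. Implied constants may depend on the family and on $S$, $p$, $k$, $\chi$.
\item $g\mapsto g^{(i)}$, $1\le i\le d$, are the embeddings of $\cK$ into Puiseux series at $T=\infty$. Evaluation at large $n$ gives the conjugates of $g(n)$. We write $\deg_i g$ for the degree of $g^{(i)}$.
\item $N$ denotes the norm. For $0\ne g\in A$ we have $\sum_i\deg_ig=\deg N(g)\ge0$, with equality exactly when $g\in A^\times$.
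\item If $g\in A$ and all $\deg_ig\le0$, then the characteristic polynomial of $g$ has constant coefficients, so $g\in\Q$.
\item $\omega_1,\ldots,\omega_d$ is a $\Z[T]$-basis of $\cO$, and $\omega_1^*,\ldots,\omega_d^*$ is its dual basis for the trace. We put $\kappa=\deg\det(\omega_j^{(i)})$.
\item $\chi$ has modulus $q$.
\item A \emph{cone} is a set $\R_{>0}v_1+\cdots+\R_{>0}v_m$ with linearly independent $v_j$.
\end{enumerate}

\section{Partial Hecke $L$-function}

In this section the family is totally real and $K_n$ is a field. We embed $K_n$ in $\R^d$ and write $\langle z,\alpha\rangle=\sum_iz_i\alpha^{(i)}$.

\subsection{Cone decomposition}

We use two known results. Let $\epsilon_1,\ldots,\epsilon_{d-1}$ be a basis of $E_n^+$. For a permutation $\sigma$ of $\{1,\ldots,d-1\}$ put $f_{\sigma,j}=\epsilon_{\sigma(1)}\cdots\epsilon_{\sigma(j-1)}$, $1\le j\le d$.

\begin{lem}[Diaz y Diaz--Friedman {\cite[Theorem 1]{DF}}]\label{signed}
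There are integers $w_C$, indexed by the cones $C$ spanned by subsets of the sets $\{f_{\sigma,1},\ldots,f_{\sigma,d}\}$, such that
$$\sum_Cw_C\sum_{\epsilon\in E_n^+}1_C(\epsilon x)=1\qquad(x\in\R_{>0}^d).$$
They are determined by the signs of $\det(\log\epsilon_j^{(i)})_{i,j<d}$, of the $\det(f_{\sigma,j}^{(i)})$, and of the coordinates of $(0,\ldots,0,1)$ in those systems $(f_{\sigma,j})_j$ which are bases.
\end{lem}

Let $G(z)$ be a holomorphic germ at $0\in\mathbb C^d$ divided by a product of linear forms, none of which has a zero coefficient. Define the linear functional
$$\Delta_k(G)=\frac{(-1)^{dk}k!^d}{d}\sum_{j=1}^d\Bigl[u^{dk}\prod_{i\ne j}z_i^k\Bigr]\,G(uz)\big|_{z_j=1},$$
where the bracket extracts a coefficient of the Laurent expansion.

\begin{lem}[Shintani {\cite[Proposition 1]{Sh}}]\label{shintani}
Let $C$ be a cone spanned by totally positive elements of $K_n$, and let $\phi$ be a periodic function on a lattice in $K_n$. Then
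$$\sum_{\alpha\in C}\phi(\alpha)N(\alpha)^{-s}\Big|_{s=-k}=\Delta_k\Bigl(\sum_{\alpha\in C}\phi(\alpha)e^{-\langle z,\alpha\rangle}\Bigr).$$
\end{lem}

Expanding the exponentials shows that
\begin{equation}\label{term}
\Delta_k\biggl(\frac{e^{-\langle z,\alpha\rangle}}{\prod_{j=1}^m(1-e^{-\langle z,v_j\rangle})}\biggr)
\end{equation}
is a polynomial over $\Q$ in the $\alpha^{(i)}$, $v_j^{(i)}$ and $1/v_j^{(i)}$. This polynomial depends only on $d,m,k$, and is invariant under permutations of the index $i$.

We take $\phi(\alpha)=\chi(N(\fb)N(\alpha))$ on $\fb^{-1}$. As $\fb$ is locally principal, the form $N(\fb)N(\alpha)$ has integer coefficients in any basis of $\fb^{-1}$. Hence $\phi$ has period $q\fb^{-1}$.

\begin{lem}\label{denom}
There is an integer $c\ge1$, depending only on $d,k,q$, such that $cL(-k,\chi,\fb)$ is an algebraic integer.
\end{lem}

\begin{proof}
Each cone in Lemma \ref{signed} is spanned by vectors $v_j=qf_j\in q\fb^{-1}$ with $f_j$ units. By summing over the fundamental parallelepipeds, we write $N(\fb)^{-k}L(-k,\chi,\fb)$ as a $\Z[\chi]$-linear combination of terms \eqref{term} with $\alpha\in\fb^{-1}$. So for a suitable $c=c(d,k,q)$, the number $cL(-k,\chi,\fb)$ is integral at every prime $p\nmid N(\fb)$.

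Given any $p$, choose a totally positive $\beta\in\fb^{-1}$ that generates $\fb^{-1}\otimes\Z_p$. The ideal $\beta\fb$ has norm prime to $p$ and the same $L$-function.
\end{proof}

\subsection{Cones depending on $n$}

The next lemma is of a known type \cite{CLS,Wo}. We prove it by carrying out the reduction of Ash--Rudolph and Barvinok \cite{AR,Ba} over $\Q[T]$.

\begin{lem}\label{cones}
Let $\phi$ be a function on $\Z^d$ of period $q$, extended by zero. Let $v_1,\ldots,v_m\in\Q[T]^d$ be linearly independent, and let $C_n$ be the cone spanned by the $v_j(n)$. On each residue class to some modulus, and for large $n$, the meromorphic function $\sum_{y\in C_n}\phi(y)e^{-z\cdot y}$ is a fixed finite linear combination of terms
$$e^{-z\cdot a(n)}\Big/\prod_j(1-e^{-z\cdot b_j(n)}),\qquad a,b_j\in\Q[T]^d,\quad b_j\ne0.$$
The coefficients lie in the group generated by the values of $\phi$.
\end{lem}

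\begin{proof}
Let $V$ be the saturation of $\sum\Q[T]v_j$ in $\Q[T]^d$, and let $\delta$ be the determinant of the $v_j$ in a basis of $V$. We use induction on $m$, and then on $\deg\delta$.

Suppose $\deg\delta=0$. Then the matrix $(v_j)$ has a left inverse over $\Q[T]$. Choose an integer $M\ge1$ which clears the denominators of this inverse and satisfies $Mv_j\in q\Z[T]^d$. The sum equals
$$\sum_{y\in(M^{-1}\Z\cap(0,M])^m}\phi\Bigl(\sum y_jv_j(n)\Bigr)\frac{e^{-z\cdot\sum y_jv_j(n)}}{\prod_j(1-e^{-Mz\cdot v_j(n)})},$$
and the values of $\phi$ depend only on $n$ modulo $M^2$.

Suppose $\deg\delta>0$. Then there is a nonzero $w=\sum c_jv_j\in V$ with $c_j\in\Q(T)$ of negative degree. The signs of the $c_j(n)$ are eventually constant, and we may assume that one of them is positive. The closed convex cone generated by $w(n)$ and the $v_j(n)$ then contains no line, and it has two triangulations. The maximal cones of the first omit one $v_j$ with $c_j>0$. Those of the second omit either $w$ or one $v_j$ with $c_j<0$.

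Comparing the two, we express $1_{C_n}$ as a fixed integral combination of cones of smaller dimension and of cones in which $w$ replaces some $v_j$. The latter have determinants $c_j\delta$, of smaller degree.
\end{proof}

\begin{prop}\label{poly}
Suppose that for large $n$ in a residue class, $E_n^+$ has a basis $\epsilon_1(n),\ldots,\epsilon_{d-1}(n)$ with fixed $\epsilon_j\in\cU$. Then $L(-k,\chi,\fb_n)$ is a quasi-polynomial on this class for every family of ideals.
\end{prop}

\begin{proof}
Use the basis $\delta_j(n)$ to identify $\fb_n^{-1}$ with $\Z^d$. The norm $N(\fb_n)=[\fb_n^{-1}:O_n]$, the coefficients of the form $N(\fb_n)N(\alpha)$ and the coordinates of the $f_{\sigma,j}$ are rational functions of $n$ with integer values. They are therefore polynomials. After refining the residue class, $\phi$ is independent of $n$.

The signs in Lemma \ref{signed} are eventually constant. Indeed, the degree vectors of the $\epsilon_j$ are independent, so the first determinant is asymptotic to a nonzero multiple of $(\log n)^{d-1}$. The other quantities are Puiseux series in $n$.

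By Lemmas \ref{signed}, \ref{shintani} and \ref{cones}, after a further refinement, $N(\fb_n)^{-k}L(-k,\chi,\fb_n)$ is a fixed combination of terms \eqref{term} in which $\alpha$ and the $v_j$ are values of fixed elements of $\cK$. By symmetry each term is the value at $n$ of an element of $\Q(T)$. So $L(-k,\chi,\fb_n)$ is a rational function of $n$ over $\Q(\chi)$. Its values have bounded denominators by Lemma \ref{denom}, and hence it is a polynomial.
\end{proof}

\section{Proof of the main theorem}

\subsection{Plan of the proof}

The element $1$ is an unusually short vector of $O_n$. A unit is therefore an unusually short vector once the coordinates are rescaled by the sizes of its conjugates.

Suppose that many $n$ in a short progression have units whose conjugates are of the same sizes. We consider linear forms on $O_n$ whose coefficients are polynomials in $n$. A volume estimate bounds the product of their successive minima from above, and the units bound each minimum from below. The two bounds nearly agree, which forces $d-1$ independent forms to vanish on all these units. So the units are proportional to the values of a single $g\in A$. A sieve then shows that $g\in A^\times$.

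\subsection{Reduced bases}

For $\xi\in\R^d$ with $\sum\xi_i=0$ and $0\ne g\in A$, put
$$|g|_\xi=\max_i(\deg_ig-\xi_i)\ \ge\ \tfrac1d\deg N(g)\ \ge\ 0.$$
The following is a form of Mahler's reduction theory over $\Q[T]$.

\begin{lem}\label{reduced}
Suppose that $\xi=0$ or that the family is split. Then $A$ has a $\Q[T]$-basis $g_1,\ldots,g_d\in\cO$ whose weights $e_j=|g_j|_\xi$ satisfy $e_1\le\cdots\le e_d$ and $\sum e_j=\kappa$.
\end{lem}

\begin{proof}
The weights lie in a discrete set, so we may choose a basis with $\sum e_j$ minimal. Let $c_{ij}$ be the coefficient of $T^{\xi_i+e_j}$ in $g_j^{(i)}$. If $\det(c_{ij})\ne0$, then $\kappa=\sum e_j$.

Otherwise the kernel of $(c_{ij})$ contains a nonzero rational vector $b$ supported on indices whose $e_j$ are congruent modulo $\Z$. In the split case this holds because the entries are rational and columns from different classes have disjoint supports. For $\xi=0$ it holds because the kernel is stable under $\mathrm{Gal}(\overline\Q/\Q)$ and under $\mathrm{diag}(\exp(2\pi i e_j))$, since Galois conjugation and monodromy permute the embeddings.

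Take $l$ in the support of $b$ with $e_l$ maximal. Replacing $g_l$ by $\sum b_jT^{e_l-e_j}g_j$ lowers its weight, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}(2)]
Define $\xi$ by $|\alpha^{(i)}|=n^{\xi_i}|N(\alpha)|^{1/d}$, and put $J=1+\max|\xi_i|$. Then $J^2\ll1+c^2\log n$. Let $e_j\in[0,\kappa]$ be the weights in Lemma \ref{reduced}.

The coordinates of an element $g$ with $|g|_\xi\le e_j$ are polynomials of degree $O(J)$. Among such polynomials, these $g$ are defined by $O(J)$ linear equations. By Eisenstein's theorem on algebraic power series, the equations can be taken with integer coefficients of size $e^{O(J)}$. By Cramer's rule the solutions are spanned by integer vectors of size $e^{O(J^2)}$.

Among these vectors we successively choose $g_1,\ldots,g_d\in\cO$, independent over $\Q(T)$, with $|g_j|_\xi\le e_j$. Their determinant in the basis $\omega$ has degree at most $\sum e_j-\kappa=0$. Hence the $g_j(n)$ form a basis of $K_n$. The maximum principle on a fixed neighborhood of $T=\infty$ gives
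$$|g_j^{(i)}(n)|\le e^{O(J^2)}n^{\xi_i+e_j}.$$
Replace $g_j(n)$ by $\alpha$ and take the determinant in the basis $\omega(n)$. The result is an integer of size at most $e^{O(J^2)}n^{c/d-e_j}$. For small $c$ and large $n$, it vanishes when $e_j\ge1/(2d)$.

So $\alpha$ is a rational combination of the $g_j(n)$ with $e_j<1/(2d)$. Such a $g_j$ has $\deg N(g_j)<1/2$, so it lies in $A^\times$, and then $|\deg_ig_j-\xi_i|<1/2$ for all $i$. Two such elements would have the same degrees, and their quotient would be constant. So there is only one, and $\alpha$ is parametric.
\end{proof}

From now on $g_j$ and $e_j$ refer to $\xi=0$. By Cramer's rule the coefficient of $g_j$ in $1$ has degree at most $-e_j$, so $e_1=0$. Elements of weight zero are constants. We may therefore take
$$g_1=1,\qquad 0=e_1<e_2\le\cdots\le e_d.$$
If $\alpha\in O_n\setminus\Q$, then replacing some $g_j(n)$, $j\ge2$, by $\alpha$ gives a nonzero integer determinant. Thus
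\begin{equation}\label{house}
\max_i|\alpha^{(i)}|\gg n^{e_2}\qquad(\alpha\in O_n\setminus\Q).
\end{equation}

\subsection{Short progressions}

We turn to Theorem \ref{spec}(1). Let $X$ be large, and put
$$\lambda=\log X,\quad H=\lceil e^{(\log\lambda)^3}\rceil,\quad D=\Bigl\lfloor\frac{\lambda}{(\log\lambda)^{7/2}}\Bigr\rfloor,\quad R=3d\,\Theta(X).$$
These are chosen so that
\begin{equation}\label{param}
\lambda=o(R),\qquad D\log H=o(\lambda),\qquad R^2/\lambda=o(D\lambda).
\end{equation}
Call $n\in[X,2X]$ \emph{exceptional} if some non-parametric $\alpha_n\in O_n$ satisfies the hypotheses, and fix such an $\alpha_n$.

Let $Q$ be the largest power of $\prod_{p\in S}p$ not exceeding $X^{1/2}$, with $Q=1$ if $S$ is empty. Cover the integers of $[X,2X]$ by $O(X/H)$ progressions
$$n=n_0+Qw,\qquad 0\le w<H,\qquad n_0\in[X,2X].$$
Fix a primitive element $\theta\in\cO$, with minimal polynomial $F(T,Y)$ and discriminant $\delta(T)$. We discard the progressions with $v_p(\delta(n_0))>(\log\lambda)^2$ for some $p\in S$. All their members $n$ satisfy the same inequality, so they are $p$-adically close to a root of $\delta$. Hence only $O(Xe^{-c(\log\lambda)^2})$ integers are lost, for some $c>0$.

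Fix one of the remaining progressions and substitute $T=n_0+Qw$. For $v\in S\cup\{\infty\}$, let $g\mapsto g^{(v,i)}$ be the $d$ expansions in powers of $w$ over $\overline\Q_v$. Put
$$\Omega_v(w)=\bigl((\omega_j^*)^{(v,i)}\bigr)_{i,j}.$$
Its inverse is the transpose of $(\omega_j^{(v,i)})$. The Galois group of $\Q_v$ permutes the expansions, so $\Omega_v(0)^{-1}\Omega_v(w)$ has coefficients in $\Q_v$.

\begin{lem}\label{taylor}
There are constants $C,\eta>0$ such that the coefficients of $w^m$ in $\Omega_v$ and $\Omega_v^{-1}$ have operator norm at most $X^{C-2\eta m}$ for the maximum norm.
\end{lem}

\begin{proof}
For $v=\infty$ the entries are holomorphic and of size $X^{O(1)}$ on $|w|\le X/(2Q)$, so Cauchy's estimate applies.

For $v=p$ put $t=v_p(\delta(n_0))$ and $T=n_0+p^{2t+1}y$. Let $\theta_0$ be a root of $F(n_0,Y)$ and $b=F_Y(n_0,\theta_0)$, so that $v_p(b)\le t$. The polynomial $b^{-2}F(T,\theta_0+bZ)$ in $y,Z$ has integral coefficients and is congruent to $Z$ modulo $(y,Z^2)$. Hence $\theta_0$ lifts to a power series in $y$ with integral coefficients.

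The $\omega_j$ and $\omega_j^*$ lie in $\delta^{-1}\Z[T,\theta]$, and $\delta(T)/\delta(n_0)$ is a unit of $\Z_p[[y]]$. So their coefficients in $y$ have absolute value at most $p^t=X^{o(1)}$. It remains to substitute $y=Qp^{-2t-1}w$.
\end{proof}

For an exceptional $n$ in the progression, let $x_{v,i}=\log|\alpha_n^{(v,i)}|_v$, rounded up to an integer when $v=\infty$. We call $x=(x_{v,i})$ the \emph{type} of $n$. It is constant on Galois orbits of expansions. By the hypotheses and the product formula,
\begin{equation}\label{type}
|x_{v,i}|\le R,\qquad \sum_{v,i}x_{v,i}=O(\log\lambda).
\end{equation}
There are $\lambda^{O(1)}$ types. Fix one, and let $I$ be the set of $w$ for which $n_0+Qw$ is exceptional of this type. It suffices to prove that, for some $c>0$,
\begin{equation}\label{goal}
|I|\ll He^{-c(\log\lambda)^2}.
\end{equation}
We may assume $|I|\ge2dD$.

\subsection{Small linear forms}

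Let $V_v$ be the space of $\ell\in\Q_v[w]^d$ of degree less than $D$, with the standard Haar measure on the coefficients. Put $H_\infty=2H$ and $H_p=1$. For $\ell\in V_v$ write
$$\Omega_v(w)\ell(w)=\sum_{m\ge0}s_mw^m,\qquad \|\ell\|_v=\sup_{m,i}\,e^{x_{v,i}}H_v^m|s_{m,i}|_v.$$
Let $\Gamma\subset V_\infty$ be the lattice of those $\ell$ with coefficients in $\Z[1/p:p\in S]$ and $\|\ell\|_p\le1$ for all $p\in S$. Let $\mu_1,\ldots,\mu_{dD}$ be its successive minima for $\|\cdot\|_\infty$.

\begin{prop}\label{volume}
We have $\mu_1\cdots\mu_{dD}\le X^{-\kappa D+o(D)}$.
\end{prop}

\begin{proof}
Let $B_v\subset V_v$ be the unit ball. Let $B_v'\supset B_v$ be the set obtained by imposing the inequalities only for $m<D$.

The map $\ell\mapsto(s_m)_{m<D}$ is block triangular, with diagonal blocks $\Omega_v(0)$, and each $s_m$ lies in $\Omega_v(0)\Q_v^d$. Therefore
$$\vol B_v'\ge H_v^{-dD^2}\nu_v^D,\qquad \nu_v=\vol\{a\in\Q_v^d:|(\Omega_v(0)a)_i|_v\le e^{-x_{v,i}}\text{ for all }i\}.$$
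Since $|\det\Omega_\infty(0)|\asymp X^{-\kappa}$, we have $\nu_\infty\gg X^\kappa\prod_ie^{-x_{\infty,i}}$.

For $v=p$, identify $a$ with $\sum a_j\omega_j^*(n_0)\in K_{n_0}\otimes\Q_p$. Choose an element $b$ of this algebra whose components are powers of $p$, with $e^{-x_{p,i}}/p\le|b^{(i)}|_p\le e^{-x_{p,i}}$. The set defining $\nu_p$ contains $b(O_{n_0}\otimes\Z_p)$. Hence
$$\nu_p\ge|N(b)\disc O_{n_0}|_p\ge X^{-o(1)}\prod_ie^{-x_{p,i}}.$$
By \eqref{param} and \eqref{type}, we obtain $\prod_v\vol B_v'\ge X^{\kappa D-o(D)}$.

We now impose the remaining inequalities. Let $\ell=\sum\ell_mw^m\in B_v'$. Lemma \ref{taylor} for $\Omega_v^{-1}$, together with $H_v\le X^\eta$, gives
\begin{equation}\label{coeff}
|\ell_m|_v\le2X^Ce^RH_v^{-m}.
\end{equation}
The same lemma for $\Omega_v$ then gives, for $m\ge D$,
$$e^{x_{v,i}}H_v^m|s_{m,i}|_v\le4X^{2C}e^{2R}X^{-\eta(m-D+1)}\le e^{3R}X^{-\eta(m-D+1)}.$$
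This is at most $1$ unless $D\le m<D+J$, where $J=\lceil3R/(\eta\lambda)\rceil$.

For $v=\infty$, divide $B_v'$ into $e^{O(JR)}$ parts, on each of which the $dJ$ numbers $e^{x_{v,i}}H_v^ms_{m,i}$ in this range vary by at most $1$. The largest part, translated by the negative of one of its points, lies in $2B_v$.

For $v=p$, the image of $B_v'$ under $\ell\mapsto(s_m)_{D\le m<D+J}$ is a $\Z_p$-module with at most $dJ$ generators. After multiplication by a power of $p$ of size $e^{O(R)}$ it satisfies the required inequalities. So $[B_v':B_v]\le e^{O(JR)}$.

In both cases $\vol B_v\ge e^{-O(D+JR)}\vol B_v'$, and $JR=o(D\lambda)$ by \eqref{param}. The covolume of $\Gamma$ is $\prod_{p\in S}(\vol B_p)^{-1}$. Minkowski's second theorem now gives the result.
\end{proof}

For $n=n_0+Qw$ and $\beta=\sum b_j\omega_j(n)\in K_n$, put $\ell(\beta)=\ell(w)\cdot b$. Since $b_j$ is the trace of $\beta\omega_j^*(n)$, we have at each place
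\begin{equation}\label{pair}
\ell(\beta)=\sum_i(\Omega_v(w)\ell(w))_i\,\beta^{(v,i)}.
\end{equation}

\begin{prop}\label{forms}
There are $d-1$ elements $\ell\in\Gamma$, independent over $\Q(w)$, such that $\|\ell\|_\infty<1$ and $\ell(\alpha_n)=0$ for all $w\in I$.
\end{prop}

\begin{proof}
Let $\ell\in\Gamma$ and $w\in I$. By \eqref{pair} at the places in $S$, the number $\ell(\alpha_ng_j(n))$ is an integer. By \eqref{pair} at infinity, it is $O(X^{e_j}\|\ell\|_\infty)$.

Put $t_j=\lambda^{-1}X^{-e_j}$. If $\|\ell\|_\infty<t_j$, then $\ell$ annihilates the $j$ independent vectors $\alpha_ng_1(n),\ldots,\alpha_ng_j(n)$ for every $w\in I$. Let $W_j$ be the $\Q(w)$-span of these $\ell$. A minor of size $d-j+1$ formed from them has degree less than $dD$ and vanishes on $I$, so it is zero. Thus $\dim W_j\le d-j$.

The space $W_j$ projects injectively onto some $\dim W_j$ of the coordinates. So at most $D\dim W_j$ of the successive minima are less than $t_j$. In particular
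$$\mu_m\ge t_j\qquad\text{for }m>(d-j)D.$$
If $\dim W_1\le d-2$, then moreover $\mu_m\ge t_1$ for $m>(d-2)D$. This gives
$$\mu_1\cdots\mu_{dD}\ge(t_1^2t_3\cdots t_d)^D=X^{(e_2-\kappa)D-o(D)},$$
which contradicts Proposition \ref{volume} because $e_2>0$. Hence $\dim W_1=d-1$.
\end{proof}

\subsection{A sieve}

\begin{lem}\label{sieve}
Let $P\in\Z[w]$ have degree $h\ge1$, and let $\Sigma$ be a set of at most $s$ primes, $s\ge9$. The number of integers $0\le w<H$ for which $P(w)$ is nonzero and has all its prime factors in $\Sigma$ is
$$\ll h\,s^{O(1)}H^{1-1/(2\log s)},$$
with absolute constants.
\end{lem}

\begin{proof}
We may assume that $P$ is primitive. Discard the $O(hH^{1/2})$ integers within $H^{1/2}$ of a complex root. For the others, $|P(w)|\ge H^{h/2}$.

For $p\in\Sigma$ let $a_{p,1},\ldots,a_{p,h}$ be the roots in $\overline\Q_p$. Choose an integer $b_{p,j}\in[0,H)$ maximizing $v_p(b_{p,j}-a_{p,j})$, and discard these $hs$ integers too. By Gauss's lemma and the ultrametric inequality,
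$$v_p(P(w))=\sum_j\max(0,v_p(w-a_{p,j}))\le\sum_jv_p(w-b_{p,j}).$$
So for each $w$ still to be counted there is $j$ with $\prod_{p\in\Sigma}p^{v_p(w-b_{p,j})}\ge H^{1/2}$. This product has a divisor $m=m'p\ge H^{1/2}$ with $m'<H^{1/2}$ and $p\in\Sigma$. The pair $(j,m)$ determines $w$ modulo $m$, leaving $O(H^{1/2})$ possibilities.

We count the $m'$ by Rankin's trick. With $\sigma=1-1/\log s$, their number is at most
$$H^{\sigma/2}\prod_{p\in\Sigma}(1-p^{-\sigma})^{-1}\le H^{\sigma/2}\exp\Bigl(4\sum_{l\le s}l^{-\sigma}\Bigr)\le H^{\sigma/2}s^{O(1)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}(1)]
By \eqref{coeff}, the forms in Proposition \ref{forms} can be scaled to have integer coefficients of size $e^{O(R)}$. Take their signed maximal minors and divide by the greatest common divisor in $\Z[w]$. We obtain coprime $h_1,\ldots,h_d\in\Z[w]$ of degree less than $dD$. By the usual bound for factors of polynomials, their coefficients are still of size $e^{O(R)}$. Put
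$$g=\sum_jh_j\Bigl(\frac{T-n_0}{Q}\Bigr)\omega_j\in A.$$
After removing fewer than $dD$ zeros of the common divisor from $I$, we have $\alpha_n\in\Q\,g(n)$ for all $w\in I$. As $\alpha_n$ is not parametric, $g\notin A^\times$. Hence $P(w)=N(g)(n_0+Qw)\in\Z[w]$ is nonconstant, of degree $O(D)$.

The ideal $(h_1,\ldots,h_d)$ of $\Z[w]$ contains a nonzero integer $\rho$ with $\log|\rho|\ll DR$. This is clear if some $h_l$ is a nonzero constant. Otherwise take $h_l\ne0$ and an integer $t=O(D)$ such that $\sum t^jh_j$ has no root in common with $h_l$, and let $\rho$ be their resultant.

The greatest common divisor $c_n$ of the coordinates of $g(n)$ divides $\rho$, and $\alpha_n$ is an integer multiple of $g(n)/c_n$. So $P(w)$ divides $\rho^dN(\alpha_n)$. Every prime factor of $P(w)$ therefore divides $\rho$, lies in $S$, or is at most $(2\lambda)^d$. These primes form a set of size $\lambda^{O(1)}$, and Lemma \ref{sieve} gives \eqref{goal}.
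\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $g\mapsto(\deg_ig)_i$ embeds $A^\times/\Q^\times$ as a discrete subgroup in the $r$-dimensional space of conjugation-invariant vectors with sum zero. So $\cU$ is finitely generated of rank at most $r$, with torsion $\pm1$. For a fixed $g$,
\begin{equation}\label{logs}
\log|g^{(i)}(n)|=\deg_ig\cdot\log n+O(1).
\end{equation}
If $\cU$ has rank $r$, then $n\in\cP$ means that the characteristic polynomials of its generators have integer coefficients at $n$. This is a congruence condition.

(1) Let $n\in\cP$ and let $g$ be a generator of $\cU$. Choose $M$ with $Mg^j\in\cO$ for $j<d$. Then $M\Z[g(n)]\subset O_n$, and $g(n)$ is a unit in the ring $\Z[g(n)]/(M)$, which has at most $M^d$ elements. So there is a fixed $m$ such that $\cU^m$ specializes into $O_n^\times$.

By \eqref{logs} we get $r$ independent units of logarithmic size $O(\log n)$. Hence $K_n$ is a field and $\Reg(O_n)\ll(\log n)^r$, and the same bound holds for every larger order.

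Now let $O'\supset O_n$ have index $f\le\log n$, where $n$ is large and $K_n$ is a field. If $u\ne\pm1$ is a unit of $O'$, then \eqref{house} applies to $fu$. So all successive minima of the logarithmic unit lattice are $\gg\log n$, and $\Reg(O')\gg(\log n)^r$.

(2) Apply Theorem \ref{spec}(1) to $fu$, with $S=\emptyset$. For almost all $n$, every unit $u$ of $O'$ with $\max_i\bigl|\log|u^{(i)}|\bigr|\le\Theta(n)/2$ equals $g(n)$ for some $g\in A^\times$. Taking norms shows that $g\in\cU$.

If $r$ such units were independent, the corresponding $g$ would generate a subgroup of rank $r$ and finite index in $\cU$. Every element of $\cU$ would then be integral at $n$, so $n\in\cP$. Thus for $n\notin\cP$ the last successive minimum exceeds $\Theta(n)/2$, and Minkowski's second theorem gives the bound.

(3) Suppose the family is totally real and $\cP\ne\emptyset$. Then $\cU$ has rank $d-1$, so $\cK$ has $d$ places above $T=\infty$. This means that the family is split.

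Let $n\in\cP$ be large. By the proof of (1), $O_n^\times$ is generated by units of logarithmic size $O(\log n)$. They are parametric by Theorem \ref{spec}(2). In view of \eqref{logs}, specialization is an isomorphism from
$$\cU_n=\{g\in\cU:g(n)\in O_n\}$$
onto $O_n^\times$. Since $\cU_n\supset\cU^m$, the group $\cU_n$ is determined by finitely many congruence conditions on $n$. The signs of the conjugates of the generators of $\cU$ are eventually constant. So the hypothesis of Proposition \ref{poly} holds on each residue class in $\cP$, to a suitable modulus.

(4) Suppose $\fp^h=\alpha O_n$ with $h\ge1$. Multiplying $\alpha$ by the units found in (1), we may assume $\bigl|\log|\alpha^{(i)}|\bigr|\ll h+\log n$. If $h$ is at most a small multiple of $\Theta(n)$, then Theorem \ref{spec}(1) with $S=\{p\}$ shows, for almost all $n$, that $\alpha$ is parametric.

As $\Q^\times\cU$ has finite index in $A^\times$, a power of $\alpha$ is then a rational number times a unit of $K_n$. This is impossible, since $\alpha$ is divisible by $\fp$ and not by the other primes above $p$.
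\end{proof}

\section{Bir\'o's method}

Consider a totally real family, and let $\mathcal N$ be the set of $n$ with $\Reg(O_n)\le(\log n)^{r+1/2-\epsilon}$. By Theorem \ref{main}, $\mathcal N$ differs from $\cP$ by a set of density zero, and $L(0,\chi,O_n)$ is a quasi-polynomial $P_\chi(n)$ on $\cP$. No hypothesis on continued fractions is needed.

Bir\'o's congruence now carries over to higher degree. Let $n\in\cP$ be large. Suppose that $K_n$ is abelian over $\Q$ and that $O_n$ is its maximal order, of narrow class number one. Let $\chi$ be odd and primitive, with $q$ prime to $\disc O_n$. Then
$$P_\chi(n)=L(0,\chi)\prod_{\psi\ne1}L(0,\chi\psi),$$
where $\psi$ runs over the characters of $K_n$. The conductor of each $\chi\psi$ has two distinct prime factors, so $L(0,\chi\psi)$ is integral away from $2$ by \cite{Ca}. Therefore
$$P_\chi(n)\equiv0\pmod{\mathfrak P}$$
for every prime $\mathfrak P\nmid2$ of $\Q(\chi)$ dividing $L(0,\chi)$.

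Theorem \ref{main}(4) also says something about the class groups in Yokoi's family. For each odd prime $p$, about half of the residues $n$ modulo $p$ make $n^2+4$ a nonzero square. So the density of the $n$ with no split prime below $y$ tends to zero as $y\to\infty$. It follows that for almost all $n$ with $n^2+4$ square free, the class group of $\Q(\sqrt{n^2+4})$ has an element of order at least $(\log n)^{3/2-\epsilon}$.

\section{Open questions}

Our results fall far short of Gauss's conjecture on class number one. Outside $\cP$ one expects regulators as large as a power of $n$. The argument above stops at $(\log n)^{3/2}$ because of the last two conditions in \eqref{param}.

Theorem \ref{main}(2) applies to the maximal order when its index over $O_n$ is at most $\log n$. In general, bounding this index is a problem on square factors of polynomial values, which we do not treat. We also do not prove that the $L$-values fail to be quasi-polynomial outside $\cP$, or that finitely many congruences as in Section 4 always exclude all large $n$.

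\end{document}
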